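\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\proof{\emph{Proof.}\quad}
\newcommand\qed{\hfill$\Box$\vskip0.4em}
\newcommand\rk{\mathrm{rk}}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\refl{\hookrightarrow}
\newcommand\Words[2]{{#1}_{\mathrm f}^{<#2}}
\newcommand\adj[2]{{#1}^{\langle #2\rangle}}
\newcommand\Cl{\mathcal C}

\begin{document}

\title{Statures of Transfinite Words\\ in Nash-Williams' Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nash-Williams (1965) proved that the transfinite words of finite range
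over a well-partial-order $Q$ are well-quasi-ordered by embedding.  The
problem of finding their maximal order type, or stature, goes back to
Schmidt (1979).  The furthest case settled so far is that of words of
length less than $\omega^\omega$, by Chopra and Pakhomov (2026).

We compute the stature of the words of length less than $\alpha$, for
every infinite $\alpha\le\omega_1$ such that those words are closed
under concatenation and $\omega$-iteration.  It depends only on $\alpha$
and on the stature of $Q$, and it is given by a composition of Veblen
functions.  We also obtain the sobrification rank.

For all remaining $\alpha$, we give an explicit upper bound.  On
indecomposable words of countable length, it is optimal up to a small
change in the stature of the alphabet.
\end{abstract}

\section{Introduction}

A \emph{transfinite word} on a poset $Q$ is a map $u$ from an ordinal,
its \emph{length}, to $Q$.  It \emph{embeds} in $v$, written $u\le v$,
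if there is a strictly increasing map $g$ such that $u(i)\le v(g(i))$
for every position $i$ of $u$.  It has \emph{finite range} if it uses
finitely many letters.  Let $\Words Q\alpha$ be the set of words of
finite range and of length less than $\alpha$.  For $\alpha=\omega$,
this is Higman's ordering $Q^*$.  Infinite words on a
well-partial-order (wpo) need not form a well-quasi-order (wqo)
\cite{Rado}, but words of finite range do.  This was shown by Erd\H os
and Rado for $\alpha<\omega^\omega$ \cite{ER59}, and by Nash-Williams
for every $\alpha$ \cite{NW65}.

The quantitative form of such a theorem is a formula for the
\emph{maximal order type}, the largest order type of a linear extension.
De Jongh and Parikh \cite{dJP} and Schmidt \cite{Schmidt} dealt with
sums, products, finite words and finite trees.  Goubault-Larrecq and
Laboureix \cite{GL} extended the notion to Noetherian spaces, under the
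name \emph{stature} of Blass and Gurevich \cite{BG}, and found formulae
for a long list of constructions.  We use their notation $\|Q\|$.  Among
the constructions they leave open are the Hoare powerspace, for which
their bounds do not match, and transfinite words
\cite[Section~15]{GL}.  (Their question on transfinite words concerns
the regular subword topology of \cite{GHL}.  We work with the embedding
ordering itself, in its Alexandroff topology.)  The two are related,
since transfinite words amount to a transfinite iteration of the Hoare
powerdomain (Remark~\ref{rem:hoare}).

The problem of computing $\|\Words Q\alpha\|$ was already considered by
Schmidt; see the account in \cite{Altman}.  Altman \cite{Altman} gave a
$(k+1)$-fold exponential upper bound for $\alpha=\omega^k$, and showed
that it is nearly tight for $k\le2$.  Chopra and Pakhomov \cite{CP}
settled the case $\alpha=\omega^\omega$ through a correspondence with
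finite trees, and pointed out that no method was known for extracting
bounds from Nash-Williams' proof.  Pakhomov and Sold\`a \cite{PS} showed
that his theorem is provable in $\mathsf{ATR}_0$.  We know of no earlier
value or explicit upper bound beyond $\omega^\omega$.

Our aim is to give the general formula.  For infinite $\alpha$, the
words of length less than $\alpha$ are closed under concatenation and
$\omega$-iteration exactly when $\alpha=\omega^\beta$ for a limit
ordinal $\beta$.  Let $\beta\le\omega_1$ be a limit ordinal, with Cantor
normal form $\omega^{\gamma_1}+\cdots+\omega^{\gamma_r}$, and let
$\delta=\|Q\|\ge2$.  We will show (Theorem~\ref{thm:main}) that
\[
  \|\Words Q{\omega^\beta}\|
  =\varphi_{\gamma_1}\bigl(\varphi_{\gamma_2}(\cdots
   \varphi_{\gamma_r}(\adj\delta{\gamma_r})\cdots)\bigr).
\]
Here $\varphi_\gamma$ is the $\gamma$th Veblen function, and
$\adj\delta\gamma$ is one of $\delta-2$, $\delta-1$, $\delta$,
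$\delta+1$ (Definition~\ref{defn:adj}).  The order of composition is
worth noting.  A word of length $\omega^{\beta_1+\beta_2}$ is a word of
length $\omega^{\beta_2}$ whose letters are words of length
$\omega^{\beta_1}$, so one might expect the function attached to
$\beta_2$ to be applied last.  It is applied first.

\subsection{Outline}

Section~\ref{sec:prelim} collects facts on ordinals and statures.
Section~\ref{sec:indec} recalls the structure of indecomposable words,
which is classical and also underlies \cite{Altman,CP,PS}.  In
Section~\ref{sec:col}, we turn sequences of words into colourings.  This
is Nash-Williams' passage from bad sequences to bad arrays \cite{NW68},
with an additional parity that accounts for the lengths of words.

Section~\ref{sec:upper} proves the upper bounds, through a Ramsey
theorem for well-founded posets.  The method is the stepping-down
argument of Erd\H os and Rado \cite{ER52}.  Veblen functions play a
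similar role in the Ramsey theorem for barriers of Marcone, Montalb\'an
and Volpi \cite{MMV}, which concerns large finite sets.
Section~\ref{sec:lower} proves the lower bounds.  Its main tool is a
composition theorem, in which finite range is what makes the depths of
two colourings add up.  We combine the bounds in Section~\ref{sec:main},
and conclude in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ordinals}

The Veblen functions are defined as follows: $\varphi_0(\xi)=\omega^\xi$,
and for $\gamma>0$, $\varphi_\gamma$ enumerates the common fixed points
of the functions $\varphi_{\gamma'}$, $\gamma'<\gamma$.  Each
$\varphi_\gamma$ is strictly increasing and continuous.  We call its
values \emph{$\gamma$-critical}.  The $1$-critical ordinals are the
epsilon numbers $\varepsilon_\xi$.  We have
$\varphi_\gamma(0)\ge\omega^\gamma$.  For an ordinal $\beta$ with Cantor
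normal form $\omega^{\gamma_1}+\cdots+\omega^{\gamma_r}$,
$\gamma_1\ge\cdots\ge\gamma_r$, let
\[
  \Psi_\beta=\varphi_{\gamma_1}\circ\cdots\circ\varphi_{\gamma_r}.
\]
In particular, $\Psi_0$ is the identity.  Natural sum and product are
written $\oplus$ and $\otimes$.

The following adjustment is similar to the one in Schmidt's formula for
finite words.

\begin{definition}[$\adj\delta\gamma$]
\label{defn:adj}
For $\gamma\ge1$ and $\delta\ge2$, let
\[
\adj\delta\gamma=
\begin{cases}
\delta-2&\text{if $\delta$ is finite and $\varphi_\gamma(0)>\gamma$,}\\
\delta-1&\text{if $\delta$ is finite and $\varphi_\gamma(0)=\gamma$,}\\
\delta+1&\text{if $\delta=\zeta+n$ with $\varphi_\gamma(\zeta)=\zeta$ and $n$ finite,}\\
\delta&\text{otherwise.}
\end{cases}
\]
Let $f_\gamma(\delta)=\varphi_\gamma(\adj\delta\gamma)$, and let
$f_\gamma(1)=\omega^\gamma$.
\end{definition}

\begin{lemma}
\label{lemma:f}
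For $\gamma\ge1$ and $\delta\ge2$, $f_\gamma(\delta)$ is the least
$\gamma$-critical ordinal that is strictly larger than $\delta$ and than
every $f_\gamma(\delta')$, $1\le\delta'<\delta$.
\end{lemma}
\proof We use induction on $\delta$.  Since $\varphi_\gamma(0)$ is an
epsilon number, it equals $\omega^\gamma$ if and only if it equals
$\gamma$.  This settles $\delta=2$.  The successor step follows from
$\adj{(\delta+1)}\gamma=\adj\delta\gamma+1$.  If $\delta$ is a limit,
then $\sup_{\delta'<\delta}f_\gamma(\delta')=\varphi_\gamma(\delta)$.
That supremum is not attained, and it exceeds $\delta$ unless $\delta$
is a fixed point of $\varphi_\gamma$.  \qed

\subsection{Ranks and statures}

In a well-founded poset $X$, the rank of $x$ is
$\rk(x)=\sup_{y<x}(\rk(y)+1)$, and the \emph{height} of $X$ is
$|X|=\sup_x(\rk(x)+1)$.  Thus $\rk(x)=|X_{<x}|$, where
$X_{<x}=\{y\mid y<x\}$.  Let $X^{\ge\theta}$ be the set of elements of
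rank at least $\theta$.  If $|X|\ge\theta$, then
$|X|=\theta+|X^{\ge\theta}|$.  If $X=X_1\cup\cdots\cup X_k$, then
\begin{equation}
\label{eq:union}
|X|\le|X_1|\oplus\cdots\oplus|X_k|.
\end{equation}
Indeed, $x\mapsto\bigoplus_i|X_i\cap X_{<x}|$ is strictly monotonic, and
its values are strictly below the right-hand side.

Sets of finite sequences are ordered by reverse extension, so longer
sequences are smaller.  A sequence in a quasi-order is \emph{bad} if
$x_i\not\le x_j$ for all $i<j$.  We write $P\refl R$ if there is a map
$h\colon P\to R$ such that $h(x)\le h(y)$ implies $x\le y$.  We write
$\mathbf k$ for a $k$-element antichain and $\sqcup$ for disjoint union.
Products are ordered componentwise.

The stature of a wqo is the maximal order type of its quotient wpo.  We
use the following facts on wqos $P$ and $Q$
\cite{dJP,Schmidt,BG}; see also \cite{GL}.
\begin{enumerate}
\item[(F1)] $\|Q\|$ is the height of the poset of non-empty finite bad
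  sequences in $Q$.  Hence
  $\|Q\|=\sup_{q\in Q}(\|Q\setminus\upc q\|+1)$, and $P\refl Q$ implies
  $\|P\|\le\|Q\|$.
\item[(F2)] The ordinal $\|Q\|$ satisfies $\|Q\|\refl Q$.
\item[(F3)] $\|P\sqcup Q\|=\|P\|\oplus\|Q\|$,
  $\|P\times Q\|=\|P\|\otimes\|Q\|$, and
  $\|Q^*\|\le\omega^{\omega^{\|Q\|+1}}$.
\end{enumerate}
We also use Nash-Williams' theorem itself \cite{NW65}: if $Q$ is a wpo,
then $\Words Q\alpha$ is a wqo for every ordinal $\alpha$.

\section{Indecomposable words}
\label{sec:indec}

From now on, $Q$ is a wpo and all words have finite range.  A non-empty
word is \emph{indecomposable} if it embeds in each of its non-empty
tails.  Its length is then a power of $\omega$.  The indecomposable
words of length $1$ are the \emph{letters}.

\begin{definition}
$I_\beta(Q)$ is the wqo of indecomposable words on $Q$ of length less
than $\omega^{1+\beta}$.  If $u$ is indecomposable and not a letter,
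$D(u)$ is the set of indecomposable factors of proper prefixes of $u$.
\end{definition}

Thus $I_0(Q)=Q$.  The set $D(u)$ is non-empty, and its members are
strictly shorter than $u$.

\begin{lemma}
\label{lemma:dec}
\begin{enumerate}
\item Every word is a concatenation of finitely many indecomposable
  words.  Hence $\Words Q{\omega^{1+\beta}}\refl I_\beta(Q)^*$.
\item An indecomposable word that embeds in $v_1\cdots v_m$ embeds in
  some $v_i$.
\item Let $u$ and $v$ be indecomposable, and assume that $v$ is not a
  letter.  If $u$ is a letter, then $u\le v$ if and only if $u$ embeds
  in a member of $D(v)$.  Otherwise, $u\le v$ if and only if every
  member of $D(u)$ embeds in a member of $D(v)$.
\end{enumerate}
\end{lemma}
\proof (1) The non-empty tails of a non-empty word $u$ form a descending
chain in a wqo, so one of them is minimal.  That tail is indecomposable.
What precedes it is shorter than $u$, and we conclude by induction on
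length.

(2) Some non-empty tail of the word embeds in the last factor met by the
embedding.

(3) The case of a letter is clear, so assume that $u$ is not a letter.
An embedding maps proper prefixes into proper prefixes.  Hence, if
$u\le v$, every member of $D(u)$ embeds in a proper prefix of $v$, and
therefore in a member of $D(v)$, by (1) and~(2).

Conversely, since $v$ embeds in each of its non-empty tails, every
member of $D(v)$ embeds in a proper prefix of each such tail.  So every
finite concatenation of members of $D(v)$ embeds in $v$.  By (1) and the
assumption, every proper prefix of $u$ embeds in $v$.  Define $g(i)$
recursively as the least position $j$ of $v$ beyond all earlier values
of $g$ such that $u(i)\le v(j)$.  By induction on $i$, $g(i)$ exists and
is at most $g'(i)$ for any embedding $g'$ of a prefix containing $i$.
Hence $g$ embeds $u$ in $v$.  \qed

\begin{lemma}
\label{lemma:sum}
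\begin{enumerate}
\item Let $v_0,v_1,\ldots$ be indecomposable words on a finite subset of
  $Q$, such that each $v_n$ embeds in $v_m$ for infinitely many $m$.
  Then $v=v_0v_1\cdots$ is indecomposable, each $v_n$ is in $D(v)$, and
  each member of $D(v)$ embeds in some $v_n$.
\item For indecomposable $u$ and $v$, $u^\omega\le v^\omega$ if and only
  if $u\le v$.
\item If $S$ is finite and $\beta$ is countable, then $I_\beta(S)$ is
  countable up to mutual embeddability.
\end{enumerate}
\end{lemma}
\proof Item (1) is immediate from the definitions and
Lemma~\ref{lemma:dec}~(2).  Item (2) follows from (1) and
Lemma~\ref{lemma:dec}~(3).  We prove (3) by induction on $\beta$; only
the successor step needs an argument.  By Lemma~\ref{lemma:dec}~(3), a
non-letter $u\in I_{\beta+1}(S)$ is determined up to mutual
embeddability by the downward closure of $D(u)$ in $I_\beta(S)$.  A
countable wpo has countably many downwards-closed subsets, since their
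complements are finitely generated.  \qed

\begin{remark}
\label{rem:hoare}
For finite $S$ and countable $\beta$, these lemmas identify the
non-letters of $I_{\beta+1}(S)$ with the non-empty downwards-closed
subsets of $I_\beta(S)$, ordered by inclusion.  That is the Hoare
powerdomain of $I_\beta(S)$, as in \cite[Section~11]{GL}.  Here it is
given its Alexandroff topology before the next iteration.
\end{remark}

\section{Colourings}
\label{sec:col}

Consider a set of non-empty finite sequences that is closed under
non-empty prefixes.  A \emph{colouring} of that set is a partial
function $c$ on it such that, if $c(s)$ is defined, then $c(st)=c(s)$
for every extension $st$ of $s$ in the set.  We say that $s$ is
\emph{decided} if $c(s)$ is defined.  The undecided sequences form a
poset $U_c$.  It will always be well-founded, and its height is the
\emph{depth} of $c$.  We call $c$ \emph{row-finite} if, for every $x$,
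it takes finitely many values on the sequences that start with $x$.  For
a sequence $s$ of length at least $2$, let $s^+$ be $s$ without its
first element, and $s^-$ be $s$ without its last element.

We attach an indecomposable word $w(s)$ to every non-empty finite
sequence $s$ of elements of $I_\beta(Q)$, by induction on the length of
$s$.  If $s=(u)$, then $w(s)=u$.  Otherwise, let $a=w(s^-)$ and
$b=w(s^+)$.
\begin{itemize}
\item If $a$ is a letter, then $w(s)=a$.
\item If not, $w(s)$ is a member of $D(a)$.  When $b$ is not a letter
  and $a\not\le b$, we choose it so that it embeds in no member of
  $D(b)$.  This is possible by Lemma~\ref{lemma:dec}~(3).
\end{itemize}
Say that $s$ is \emph{$w$-decided} if $w(s)$ is a letter, and let $n(s)$
then be the length of its shortest $w$-decided prefix.  If $s$ is not
$w$-decided, then $w(s)$ has length $\omega^{1+\xi(s)}$ for some
$\xi(s)<\beta$.  The ordinal $\xi(s)$ decreases strictly when $s$ is
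extended, for as long as it is defined.

\begin{lemma}
\label{lemma:w}
Let $s=(u_0,\ldots,u_k)$, with $k\ge1$ and $u_0\not\le u_1$.  If $s$ and
$s^+$ are $w$-decided and $n(s)\le n(s^+)$, then
$w(s)\not\le w(s^+)$.
\end{lemma}
\proof For $j<k$, let $a_j=w(u_0,\ldots,u_j)$ and
$b_j=w(u_1,\ldots,u_{j+1})$.  We show $a_j\not\le b_j$ by induction.
The case $j=0$ is the assumption.  If $a_j$ is a letter, then
$a_{j+1}=a_j$ and $b_{j+1}\le b_j$.  If $a_j$ is not a letter, then
neither is $b_j$, since $n(s)\le n(s^+)$.  Then $b_{j+1}\in D(b_j)$, and
$a_{j+1}$ was chosen to embed in no member of $D(b_j)$.  Finally,
$n(s)\le n(s^+)\le k$ gives $a_{k-1}=w(s)$, and $b_{k-1}=w(s^+)$.  \qed

When $n(s)>n(s^+)$, the lemma says nothing about the letters.  That can
only happen finitely many times in a row, and it will be enough to
record the parity of that number.

\begin{proposition}
\label{prop:col}
The non-empty finite sequences on $I_\beta(Q)$ have a row-finite
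colouring $s\mapsto(q(s),e(s))\in Q\times\{0,1,2\}$ of depth at most
$\beta$ with the following properties.  For every decided
$s=(u_0,\ldots,u_k)$ with $k\ge1$ and $u_0\not\le u_1$:
\begin{enumerate}
\item[(S1)] if $e(s)=0$ and $s^+$ is decided, then
  $q(s)\not\le q(s^+)$;
\item[(S2)] if $e(s)\ne0$, then $s^+$ is decided and $e(s^+)\ne e(s)$.
\end{enumerate}
\end{proposition}
\proof The decided sequences are the $w$-decided ones, and $q(s)=w(s)$.
This is a letter of the first word of $s$, whence row-finiteness.  The
map $\xi$ shows that the depth is at most $\beta$.

Call a decided $s$ \emph{late} if $s^+$ exists, is decided, and
$n(s^+)<n(s)$.  This depends only on the first $n(s)$ elements of $s$.
Let $\mu(s)=\mu(s^+)+1$ if $s$ is late, and $\mu(s)=0$ otherwise.  By
induction, $\mu(s)$ does not change when $s$ is extended.  Let $e(s)$ be
$0$ if $\mu(s)=0$, $1$ if $\mu(s)$ is odd, and $2$ otherwise.  Then (S1)
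is Lemma~\ref{lemma:w}, and (S2) holds by construction.  \qed

\section{Upper bounds}
\label{sec:upper}

In this section, all posets are well-founded.  A \emph{chain} is a
non-empty, finite, strictly decreasing sequence, and a colouring of $X$
is a colouring of its chains.  The poset of chains of $X$ has height
$|X|$.

A poset \emph{over} $X$ is a poset $Y$ with a strictly monotonic map
$y\mapsto\bar y$ to $X$; subposets are examples.  A colouring $c$ of $X$
induces a colouring of $Y$, of no larger depth, which we still call $c$.
If $s$ is a chain of $X$ with last element $x$, then $c_s(t)=c(st)$
defines a colouring of $X_{<x}$, hence of every poset over $X_{<x}$.
Its depth on $X_{<x}$ is the rank of $s$ in $U_c$ if $s$ is undecided,
and $0$ otherwise.  A colouring is \emph{finite} if it takes finitely
many values, and \emph{homogeneous} if it takes at most one.

\begin{definition}[Scheme]
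A \emph{$Q$-scheme} on $X$ is a row-finite colouring $(q,e)$ of $X$,
with values in $Q\times\{0,1,2\}$, such that every decided chain of
length at least $2$ satisfies (S1) and (S2).
\end{definition}

A $Q$-scheme on $X$ induces one on every poset over $X$.

\begin{lemma}
\label{lemma:scheme}
There is a $Q$-scheme of depth at most $\beta$ on a poset of height
$\|I_\beta(Q)\|$.
\end{lemma}
\proof Take the poset of non-empty finite bad sequences in $I_\beta(Q)$,
and map each to its last word.  A chain is mapped to a bad sequence of
words, which we colour as in Proposition~\ref{prop:col}.  \qed

\begin{lemma}
\label{lemma:decide}
Given finitely many colourings of $R$ of depth less than
$\omega^\gamma$, where $|R|\ge\omega^\gamma$, some chain is decided by
all of them.
\end{lemma}
\proof Otherwise the poset of chains of $R$ would be a finite union of
posets of height less than $\omega^\gamma$, contradicting
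\eqref{eq:union}.  \qed

\subsection{Stepping down}

We will prove the following Ramsey property for every ordinal $\gamma$.
\begin{quote}
$(H_\gamma)$\quad If $\Phi$ is $\gamma$-critical, $|X|\ge\Phi$, and $c$
is a finite colouring of $X$ of depth less than $\omega^\gamma$, then
$c$ is homogeneous on some poset over $X$ of height at least $\Phi$.
\end{quote}

\begin{lemma}[Stepping down]
\label{lemma:down}
Assume $(H_\gamma)$.  Let $c$ be a row-finite colouring of $X$ of depth
at most $\omega^\gamma+\eta$.  Let $\rho$ be such that
$|X|>\varphi_\gamma(\rho')$ for every $\rho'<\rho$.  Then there are a
poset $Y$ over $X$ with $|Y|\ge\rho$, and a row-finite colouring $c'$ of
$Y$ of depth at most $\eta$, which extends $c$ and only takes values of
$c$.  If $c$ is a $Q$-scheme, then so is $c'$.
\end{lemma}
\proof We build $Y$ as a forest, in which children are smaller than
their parent.  Each node $y$ has an image $\bar y\in X$, an ordinal
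$\rho_y$, and a \emph{reservoir} $R_y$.  The reservoir is a poset over
$X_{<\bar y}$, of height at least $\varphi_\gamma(\rho_y)$.

A node $y$ has one child $z$ for each $\rho'<\rho_y$, with
$\rho_z=\rho'$.  To build it, pick $r\in R_y$ of rank at least
$\varphi_\gamma(\rho')$.  Let $\bar z$ be the image of $r$ in $X$, and
let $R=(R_y)_{<r}$.  Only finitely many chains $s$ of $Y$ end in $z$,
and each $c_s$ is finite because $c$ is row-finite.  As long as one of
these $c_s$ has depth less than $\omega^\gamma$ on $R$ and is not
homogeneous, use $(H_\gamma)$ to replace $R$ by a poset over $R$, of
height at least $\varphi_\gamma(\rho')$, on which it is homogeneous.
Homogeneity is preserved by later replacements, so this stops.  The
final poset is $R_z$.  The roots are built in the same way, one for each
$\rho'<\rho$, with $X$ in place of $R_y$.  The rank of $y$ in $Y$ is
$\rho_y$, so $|Y|=\rho$.

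Let $s$ be a chain of $Y$ that ends in $z$.  We define $c'(s)$ exactly
when $c_s$ has depth less than $\omega^\gamma$ on $R_z$.  In that case
$c_s$ is homogeneous on $R_z$, and it takes some value by
Lemma~\ref{lemma:decide}; that value is $c'(s)$.

If $z'$ is a descendant of $z$, then $z'$ comes from some $r'\in R_z$,
and $R_{z'}$ is a poset over $(R_z)_{<r'}$.  Hence, if $c'(s)$ is
defined, then $c'(sz')$ is defined and equal to it.  So $c'$ is a
colouring.  It clearly extends $c$.  Each $c'(s)$ is a value of $c$ on
an extension of $\bar s$, so $c'$ is row-finite.  If $c'(s)$ is
undefined, then $\bar s$ has rank at least $\omega^\gamma$ in $U_c$.
Write that rank as $\omega^\gamma+\eta(s)$.  Then $s\mapsto\eta(s)$ is a
strictly monotonic map from $U_{c'}$ to $\eta$.  This bounds the depth.

Finally, assume that $c$ is a $Q$-scheme.  Let $s$ be a chain of length
at least $2$ that ends in $z$, with $c'(s)$ defined.  If $c'(s)$ has
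non-zero second component, then by (S2) every chain of $R_z$ decided by
$c_s$ is decided by $c_{s^+}$.  So the depth of $c_{s^+}$ on $R_z$ is at
most that of $c_s$, and $c'(s^+)$ is defined.  Whenever $c'(s^+)$ is
defined, Lemma~\ref{lemma:decide} gives a chain $t$ of $R_z$ with
$c(st)=c'(s)$ and $c(s^+t)=c'(s^+)$.  Thus (S1) and (S2) for $s$ follow
from (S1) and (S2) for $st$.  \qed

\begin{proposition}
\label{prop:ramsey}
$(H_\gamma)$ holds for every ordinal $\gamma$.
\end{proposition}
\proof We use induction on $\gamma$.  For $\gamma=0$, the depth is $0$,
so the colour of a chain is that of its first element.  This partitions
$X$ into finitely many classes.  Since $\Phi$ is a power of $\omega$,
one class has height at least $\Phi$, by \eqref{eq:union}.

For $\gamma>0$, the exponents $\gamma'$ in the Cantor normal form of the
depth are less than $\gamma$, and $\varphi_{\gamma'}(\Phi)=\Phi$.  Apply
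Lemma~\ref{lemma:down} with $\rho=\Phi$, once for each term, from left
to right.  We obtain a poset over $X$ of height at least $\Phi$, with a
finite colouring of depth $0$ that extends $c$.  Then apply $(H_0)$.
\qed

Taking $\rho=\sigma+1$ in Lemma~\ref{lemma:down}, and repeating, we
obtain the following.

\begin{corollary}
\label{corl:down}
Let $\beta=\beta_0+\eta$, where $\beta_0$ is an initial part of the
Cantor normal form of $\beta$ and $\eta$ is the rest.  If a poset of
height greater than $\Psi_{\beta_0}(\sigma)$ has a $Q$-scheme of depth
at most $\beta$, then some poset of height greater than $\sigma$ has a
$Q$-scheme of depth at most $\eta$.
\end{corollary}

\begin{proposition}
\label{prop:general}
If $X$ has a $Q$-scheme of depth at most $\beta$, then
$|X|\le\Psi_\beta(\|Q\|+2)$.
\end{proposition}
\proof By Corollary~\ref{corl:down}, we may assume that $\beta=0$.  Map
$x$ to $q(x)\in Q$ if $e(x)=0$, and otherwise to $e(x)$, seen as an
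element of the antichain $\mathbf 2=\{1,2\}$.  By (S1) and (S2) for
chains of length $2$, every chain of $X$ is mapped to a bad sequence in
$Q\sqcup\mathbf 2$.  So $|X|\le\|Q\|+2$, by (F1) and (F3).  \qed

\subsection{The last step}

To get the exact innermost argument, we treat the last term of the
Cantor normal form separately.  Note that if $c$ has depth at most
$\omega^\gamma$, then every $c_s$ has depth less than $\omega^\gamma$.

\begin{lemma}
\label{lemma:one}
Let $\gamma\ge1$, and assume that $Q$ has at most one element.  If $X$
has a $Q$-scheme $c=(q,e)$ of depth at most $\omega^\gamma$, then
$|X|\le\omega^\gamma\cdot2$.
\end{lemma}
\proof Let $X'=X^{\ge\omega^\gamma}$.  Every decided chain $s$ of $X'$
of length at least $2$ has $e(s)\ne0$.  Indeed, by
Lemma~\ref{lemma:decide}, $s^+t$ is decided for some chain $t$ of $X$
below the last element of $s$.  If $e(s)$ were $0$, then (S1) for $st$
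would give two distinct elements of $Q$.

Suppose that $|X|>\omega^\gamma\cdot2$.  Then
$X^{\ge\omega^\gamma+3}$ has height greater than $\omega^\gamma$, so it
has a decided chain.  By repeated use of (S2), the last element $x$ of
that chain is decided, as a chain of length $1$.  Pick $x>y>z>z'$ in
$X'$.  The previous paragraph and (S2), applied to $(x,y)$, $(x,z)$,
$(y,z)$ and $(z,z')$, show that $y$ and $z$ are decided and that $e(x)$,
$e(y)$, $e(z)$ are non-zero and pairwise distinct.  That is impossible.
\qed

\begin{proposition}
\label{prop:last}
Let $\gamma\ge1$ and $\delta=\|Q\|\ge2$.  If $X$ has a $Q$-scheme
$c=(q,e)$ of depth at most $\omega^\gamma$, then
$|X|\le f_\gamma(\delta)$.
\end{proposition}
\proof We use induction on $\delta$.  Let $\Phi=f_\gamma(\delta)$.  By
Lemma~\ref{lemma:f}, $\Phi$ is $\gamma$-critical and exceeds both
$\delta$ and $\omega^\gamma$.  Suppose that $|X|>\Phi$, and pick $x$ of
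rank at least $\Phi$.  By $(H_\gamma)$, $c_x$ is homogeneous on some
poset $R$ over $X_{<x}$ with $|R|\ge\Phi$.  By Lemma~\ref{lemma:decide},
it takes some value $(q_0,e_0)$ there.

Assume that $e_0\ne0$.  By (S2), every chain of $R$ decided by $c_x$ is
decided by $c$.  So $c$ is a $Q$-scheme on $R$ of some depth
$\theta<\omega^\gamma$.  Proposition~\ref{prop:general} gives
$|R|\le\Psi_\theta(\delta+2)<\Phi$, a contradiction.

Assume that $e_0=0$.  Let $R'=R^{\ge\omega^\gamma}$; then $|R'|\ge\Phi$.
By Lemma~\ref{lemma:decide}, every decided chain $t$ of $R'$ has an
extension in $R$ that is decided by $c_x$.  Then (S1) gives
$q_0\not\le q(t)$.  So $c$ is a $Q'$-scheme on $R'$, where
$Q'=Q\setminus\upc q_0$ has stature $\delta'<\delta$.  If $\delta'\ge2$,
then $|R'|\le f_\gamma(\delta')<\Phi$ by induction.  Otherwise,
$|R'|\le\omega^\gamma\cdot2<\Phi$ by Lemma~\ref{lemma:one}.  Both are
contradictions.  \qed

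\section{Lower bounds}
\label{sec:lower}

\subsection{Reductions}

\begin{definition}[Reduction]
For quasi-orders $P$ and $R$, we write $P\to_\beta R$ if the non-empty
finite sequences on $P$ have a row-finite colouring $c$ with values in
$R$, of depth at most $\beta$, such that $c(s)\not\le c(s^+)$ whenever
$s=(x_0,x_1,\ldots,x_k)$ and $s^+$ are decided and $x_0\not\le x_1$.
\end{definition}

Clearly, $P'\refl P\to_\beta R\refl R'$ implies $P'\to_\beta R'$.  The
first-difference map in item~(3) below is familiar from
well-ordering proofs, see for instance \cite{MM}.

\begin{lemma}
\label{lemma:red}
\begin{enumerate}
\item If $P\to_\beta R$, then $P\times E\to_\beta R\times E$ for every
  poset $E$.
\item $I_\beta(Q)\to_\beta Q\sqcup\mathbf 2$.
\item $\omega^\Lambda\to_1\Lambda\times\omega$, for every infinite
  ordinal $\Lambda$.
\item $A\times B\to_1A\sqcup B$, for all posets $A$ and $B$.
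\end{enumerate}
\end{lemma}
\proof (1) Pair the colour with the $E$-component of the first element.

(2) Use Proposition~\ref{prop:col}.  The colour is $q(s)$ if $e(s)=0$,
and $e(s)$ otherwise.

(3) The colour depends on the first two elements $\xi_0$, $\xi_1$.  If
$\xi_0\le\xi_1$, it is $(0,0)$.  Otherwise, let $p$ be the first
position at which their Cantor normal forms differ (that of $\xi_1$ may
have ended).  Let $\eta$ be the exponent of $\xi_0$ at position $p$.
The colour is $(1+\eta,p)$.  Now let $\xi_0>\xi_1$.  The colour of
$(\xi_1,\xi_2)$ is either $(0,0)$, or $(1+\eta',p')$ where $\eta'$ is
the exponent of $\xi_1$ at position $p'$.  In the latter case, $p'\ge p$
implies $\eta'<\eta$.  So that colour is never above $(1+\eta,p)$.

(4) A sequence that starts with $(a_0,b_0),(a_1,b_1)$ has colour $a_0$
if $a_0\not\le a_1$, and $b_0$ otherwise.  \qed

\subsection{Composition}

The next result converts a reduction back into words.  This is where we
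need lengths to be countable.

\begin{proposition}[Composition]
\label{prop:comp}
If $P\to_{\beta_1}R$, $R\refl I_{\beta_2}(Q)$ and
$\beta_1+\beta_2\le\omega_1$, then $P\refl I_{\beta_1+\beta_2}(Q)$.
\end{proposition}
\proof We may assume that $R=I_{\beta_2}(Q)$.  Let $c$ be the colouring
that witnesses $P\to_{\beta_1}R$.  Let $S(x)$ be the finite set of its
values on the sequences that start with $x$.

Call $s=(x_0,\ldots,x_k)$ \emph{complete} if, for some $j\le k$, the
suffixes $(x_i,\ldots,x_k)$ with $i\le j$ are all decided by $c$, and
the sequence $(u_0,\ldots,u_j)$ of their colours is $w$-decided.  The
\emph{output} of $s$ is then the letter $w(u_0,\ldots,u_j)$.  It does
not depend on $j$, and it is a letter of a word in $S(x_0)$.  Extensions
of a complete sequence are complete, with the same output.

\emph{Step 1: ranking the incomplete sequences.}  Call
$s=(x_0,\ldots,x_k)$ \emph{early} if some member of the finite set
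$S(x_0)\times\cdots\times S(x_k)$ is not $w$-decided.  Prefixes of early
sequences are early.  For incomplete $s$, we define an ordinal
$\lambda(s)$ as follows.
\begin{itemize}
\item If $s$ is early, $\lambda(s)=\beta_1+\max\xi(u_0,\ldots,u_k)$.
  The maximum is over the members of that finite set that are not
  $w$-decided.
\item Otherwise, let $(x_0,\ldots,x_j)$ be the shortest prefix of $s$
  that is not early.  As $s$ is incomplete, some suffix
  $(x_i,\ldots,x_k)$ with $i\le j$ is undecided by $c$.  Let
  $\lambda(s)$ be the largest rank in $U_c$ of such a suffix.  This is
  less than $\beta_1$.
\end{itemize}
In both cases $\lambda(s)<\beta_1+\beta_2$, so $\lambda(s)$ is
countable.  Each maximum is over a finite set, and each quantity in it
decreases strictly when $s$ is extended.  Hence
$\lambda(sx)<\lambda(s)$ whenever $sx$ is incomplete.

\emph{Step 2: the words.}  We define an indecomposable word $V(s)$ on
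the finite alphabet of the letters of the words in $S(x_0)$.  If $s$ is
complete, $V(s)$ is its output.  For incomplete $s$, we use induction on
$\lambda(s)$, and we ensure that $V(s)$ is not a letter and has length
at most $\omega^{1+\lambda(s)}$.  The words $V(sx)$, $x\in P$, have
length less than $\omega^{1+\lambda(s)}$.  By
Lemma~\ref{lemma:sum}~(3), they are countably many up to mutual
embeddability.  List representatives as $v_0,v_1,\ldots$, each one
infinitely often, and let $V(s)=v_0v_1\cdots$.  This has the required
length, and Lemma~\ref{lemma:sum}~(1) applies to it.  In particular,
$V(x)\in I_{\beta_1+\beta_2}(Q)$ for every $x\in P$.

\emph{Step 3: $V$ reflects the order.}  Suppose that $V(x_0)\le V(x_1)$
but $x_0\not\le x_1$.  We choose $x_2,x_3,\ldots$ so that
\begin{equation}
\label{eq:sim}
V(x_0,\ldots,x_j)\le V(x_1,\ldots,x_{j+1})\qquad\text{for every }j.
\end{equation}
Assume \eqref{eq:sim} for $j$, and call its two sides $a$ and $b$.  If
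$b$ is a letter, then so is $a$, and any $x_{j+2}$ will do.  Otherwise,
$V(x_0,\ldots,x_{j+1})$ is the letter $a$ or embeds in a member of
$D(a)$.  By Lemma~\ref{lemma:dec}~(3), it embeds in a member of $D(b)$,
hence in $V(x_1,\ldots,x_{j+1},y)$ for some $y$.  Let $x_{j+2}=y$.

Since $U_c$ is well-founded, each infinite sequence
$x_i,x_{i+1},\ldots$ has a prefix decided by $c$; let $u_i$ be its
colour.  As $x_0\not\le x_1$, we have $u_0\not\le u_1$.  Let $n$ and
$n'$ be the lengths of the shortest $w$-decided prefixes of
$u_0,u_1,\ldots$ and of $u_1,u_2,\ldots$ respectively.

If $n\le n'$, then for large $j$ the two sides of \eqref{eq:sim} are the
letters $w(u_0,\ldots,u_{n-1})$ and $w(u_1,\ldots,u_{n'})$.  This
contradicts Lemma~\ref{lemma:w}.

If $n'<n$, let $k$ be least such that $(x_0,\ldots,x_k)$ is complete.
Then $k\ge n-1\ge n'\ge1$, and $(x_i,\ldots,x_k)$ is decided by $c$ for
every $i\le n-1$.  So $(x_1,\ldots,x_k)$ is complete, and
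$V(x_1,\ldots,x_k)$ is a letter.  But $V(x_0,\ldots,x_{k-1})$ is not a
letter, which contradicts \eqref{eq:sim}.  \qed

\subsection{One more letter}

The reductions of Lemma~\ref{lemma:red} create finite antichains.  The
following shows that a single extra letter pays for all of them, even on
a totally ordered alphabet.

\begin{lemma}
\label{lemma:letter}
Let $\beta$ be a limit ordinal, and let $\delta=\delta_1+\delta_2$ with
$\delta_1,\delta_2\ge1$.  For every finite $k$,
$I_\beta(\delta_1)\times\delta_2\times\mathbf k\refl I_\beta(\delta)$.
\end{lemma}
\proof Let $u^{[0]}=u$ and $u^{[j+1]}=(u^{[j]})^\omega$.  Call a letter
\emph{high} if it is at least $\delta_1$; the high letters form a copy
of $\delta_2$.  Given $u\in I_\beta(\delta_1)$, a high letter $b$, and
$m<k$, let
\[
  y=\bigl(b^{[2(k-m)]}\,u^{[2k+1]}\bigr)^\omega,
\]
and map $(u,b,m)$ to $y^{[m]}$.  This is in $I_\beta(\delta)$ because
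$\beta$ is a limit.

Assume that $y^{[m]}\le y'^{[m']}$, where $y'$ is built from
$(u',b',m')$.  High letters are mapped to high letters.  Those of
$y^{[m]}$ are all equal to $b$, and they form a word of length
$\omega^{2k-m+1}$.  Hence $b\le b'$ and $m'\le m$.

If $m'<m$, then $y^\omega\le y'$ by Lemma~\ref{lemma:sum}~(2).  So $y$
embeds in a member of $D(y')$, hence in $b'^{[2(k-m')]}$ or in
$u'^{[2k+1]}$.  But $y$ is longer than the former, and the latter has no
high letter.  Therefore $m=m'$, and $y\le y'$.  Now $u^{[2k+1]}$ embeds
in one of the same two words, and it is longer than the former.  So
$u^{[2k+1]}\le u'^{[2k+1]}$, whence $u\le u'$.  \qed

\subsection{Stepping up}

For a limit ordinal $\beta\le\omega_1$, let $\Cl_\beta(\delta)$ be the
set of ordinals $\Lambda$ such that
$\Lambda\times\mathbf k\refl I_\beta(\delta)$ for every finite $k$.  It
is downwards-closed, and its members are at most $\|I_\beta(\delta)\|$.
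If it contains $\Lambda\ge1$, then it contains $\Lambda+1$, because
$\Lambda+1\refl\Lambda\times\mathbf 2$.

\begin{proposition}
\label{prop:lower}
The following hold for every $\delta\ge2$.
\begin{enumerate}
\item[$(A_\gamma)$] If $1\le\gamma\le\omega_1$, then
  $\Cl_{\omega^\gamma}(\delta)$ contains every ordinal less than
  $f_\gamma(\delta)$.
\item[$(B_\gamma)$] If $\gamma<\omega_1$, $\beta\le\omega_1$ is a limit
  ordinal, and $\Lambda\in\Cl_\beta(\delta)$ is infinite, then
  $\varphi_\gamma(\Lambda)\in\Cl_{\omega^\gamma+\beta}(\delta)$.
\end{enumerate}
\end{proposition}
\proof We use induction on $\gamma$.  By Lemma~\ref{lemma:red},
\[
\omega^\Lambda\times\mathbf k\;\to_1\;\Lambda\times\omega\times\mathbf k
\;\to_1\;(\Lambda\sqcup\omega)\times\mathbf k
\;\refl\;\Lambda\times\mathbf 2\times\mathbf k.
\]
Two applications of Proposition~\ref{prop:comp} give $(B_0)$, since
$1+\beta=\beta$.

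Let $\gamma\ge1$, and assume $(B_{\gamma'})$ for all $\gamma'<\gamma$.
We prove $(A_\gamma)$ by induction on $\delta$.  Let $\Theta$ be the
least ordinal outside $\Cl_{\omega^\gamma}(\delta)$.  For
$1\le\delta'<\delta$, we have
$\|I_{\omega^\gamma}(\delta')\|\ge f_\gamma(\delta')$.  This is the
induction hypothesis if $\delta'\ge2$.  If $\delta'=1$, it holds because
the indecomposable words on one letter form a chain of type
$\omega^\gamma$.  By (F2) and Lemma~\ref{lemma:letter} with
$\delta_1=\delta'$, we get $\Theta>f_\gamma(\delta')$.  In particular
$\Theta>\omega$.  If $\delta$ is infinite, the same lemma with
$\delta_1=1$ and $\delta_2=\delta$ gives $\Theta>\delta$; so
$\Theta>\delta$ in all cases.

Moreover, $\Theta$ is a limit ordinal.  It is closed under
$\varphi_{\gamma'}$ for every $\gamma'<\gamma$, by $(B_{\gamma'})$ and
because $\omega^{\gamma'}+\omega^\gamma=\omega^\gamma$.  Hence $\Theta$
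is $\gamma$-critical, and $\Theta\ge f_\gamma(\delta)$ by
Lemma~\ref{lemma:f}.  This proves $(A_\gamma)$.

To prove $(B_\gamma)$, use $(A_\gamma)$ with $\Lambda$ as the alphabet.
Since $\Lambda$ is infinite,
$\|I_{\omega^\gamma}(\Lambda)\|\ge f_\gamma(\Lambda)\ge
\varphi_\gamma(\Lambda)$.  By (F2) and Lemma~\ref{lemma:red}~(2),
\begin{equation}
\label{eq:veblen}
\varphi_\gamma(\Lambda)\;\refl\;I_{\omega^\gamma}(\Lambda)
\;\to_{\omega^\gamma}\;\Lambda\sqcup\mathbf 2
\;\refl\;\Lambda\times\mathbf 3.
\end{equation}
Multiply by $\mathbf k$, using Lemma~\ref{lemma:red}~(1), and apply
Proposition~\ref{prop:comp}.  \qed

\section{The stature of $\Words Q\alpha$}
\label{sec:main}

\subsection{Limit exponents}

We now combine the two bounds.

\begin{theorem}
\label{thm:main}
Let $Q$ be a wpo of stature $\delta\ge2$.  Let $\beta\le\omega_1$ be a
limit ordinal, with Cantor normal form
$\omega^{\gamma_1}+\cdots+\omega^{\gamma_r}$.  Then
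\[
  \|\Words Q{\omega^\beta}\|=\|I_\beta(Q)\|
  =\varphi_{\gamma_1}\bigl(\cdots\varphi_{\gamma_r}
   (\adj\delta{\gamma_r})\cdots\bigr).
\]
\end{theorem}
\proof Let $\gamma=\gamma_r\ge1$, and let
$\beta_0=\omega^{\gamma_1}+\cdots+\omega^{\gamma_{r-1}}$.  The
right-hand side is $\sigma=\Psi_{\beta_0}(f_\gamma(\delta))$, which is
an epsilon number.  Note that $1+\beta=\beta$.

If $\|I_\beta(Q)\|>\sigma$, then Lemma~\ref{lemma:scheme} and
Corollary~\ref{corl:down} give a $Q$-scheme of depth at most
$\omega^\gamma$ on a poset of height greater than $f_\gamma(\delta)$.
This contradicts Proposition~\ref{prop:last}.  So
$\|I_\beta(Q)\|\le\sigma$.

Let $u\in\Words Q{\omega^\beta}$ be non-empty.  Since $\beta$ is a
limit, $u^\omega\in I_\beta(Q)$.  The set
$J=I_\beta(Q)\setminus\upc u^\omega$ has stature less than $\sigma$.  A
word in which $u$ does not embed is a finite concatenation of members of
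$J$.  So those words have stature at most $\|J^*\|$, which is less than
$\sigma$ by (F3).  By (F1), $\|\Words Q{\omega^\beta}\|\le\sigma$.

Conversely, let $\Lambda<f_\gamma(\delta)$ be infinite.  By
$(A_\gamma)$, followed by $(B_{\gamma_{r-1}})$, \ldots,
$(B_{\gamma_1})$, we have $\Psi_{\beta_0}(\Lambda)\in\Cl_\beta(\delta)$.
As $\Psi_{\beta_0}$ is continuous, $\|I_\beta(\delta)\|\ge\sigma$.
Applying a map $\delta\refl Q$ letter by letter, we obtain
$I_\beta(\delta)\refl\Words Q{\omega^\beta}$.  Hence
$\|\Words Q{\omega^\beta}\|=\sigma$.

Finally, $\|I_\beta(Q)\|<\sigma$ would imply
$\|\Words Q{\omega^\beta}\|<\sigma$, by Lemma~\ref{lemma:dec}~(1) and
(F3).  \qed

For $\delta=1$, words are just ordinals, and
$\|\Words Q\alpha\|=\alpha$.  Table~\ref{tab} lists some values.  Its
first row is the case treated in \cite{CP}.  Its last row gives the
stature of all countable words of finite range.

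\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.25}
\begin{tabular}{cccc}
\hline
$\alpha$ & $\|Q\|=2$ & $\|Q\|=n$, $2\le n<\omega$ & $\|Q\|=\omega$\\
\hline\hline
$\omega^\omega$ & $\varepsilon_0$ & $\varepsilon_{n-2}$ & $\varepsilon_\omega$\\
$\omega^{\omega\cdot2}$ & $\varepsilon_{\varepsilon_0}$ &
 $\varepsilon_{\varepsilon_{n-2}}$ & $\varepsilon_{\varepsilon_\omega}$\\
$\omega^{\omega^2}$ & $\varphi_2(0)$ & $\varphi_2(n-2)$ & $\varphi_2(\omega)$\\
$\omega^{\omega^2+\omega}$ & $\varphi_2(\varepsilon_0)$ &
 $\varphi_2(\varepsilon_{n-2})$ & $\varphi_2(\varepsilon_\omega)$\\
$\varepsilon_0$ & $\varphi_{\varepsilon_0}(0)$ &
 $\varphi_{\varepsilon_0}(n-2)$ & $\varphi_{\varepsilon_0}(\omega)$\\
$\omega_1$ & $\varphi_{\omega_1}(1)$ & $\varphi_{\omega_1}(n-1)$ &
 $\varphi_{\omega_1}(\omega)$\\
\hline
\end{tabular}
\caption{Some values of $\|\Words Q\alpha\|$}
\label{tab}
\end{table}

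The \emph{sobrification rank} of a wqo is the height of its poset of
ideals, that is, of the irreducible closed subsets of its Alexandroff
topology \cite[Section~4]{GL}.

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, the sobrification rank of
$\Words Q{\omega^\beta}$ is $\|\Words Q{\omega^\beta}\|+1$.
\end{corollary}
\proof The space is directed under concatenation, hence irreducible.
Let $\sigma$ be its stature and $\rho+1$ its sobrification rank.  For an
irreducible Noetherian space, \cite[Proposition~4.5]{GL} gives
$1+\rho\le\sigma\le\omega^\rho$.  Since $\sigma$ is an epsilon number,
$\rho=\sigma$.  \qed

\subsection{Other lengths}

When $\beta$ is not a limit, $\|I_\beta(Q)\|$ need not be a function of
$\|Q\|$.

\begin{example}
Up to mutual embeddability, $I_1(Q)$ has $2n$ elements if $Q$ is a chain
of $n$ elements, and $n+2^n-1$ elements if $Q$ is an antichain of $n$
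elements.
\end{example}

There is still a uniform upper bound, and the functions that occur in it
are the right ones.

\begin{theorem}
\label{thm:all}
Let $\beta$ be any ordinal, with $r$ terms in its Cantor normal form.
\begin{enumerate}
\item For every wpo $Q$ of stature $\delta$,
\[
  \|I_\beta(Q)\|\le\Psi_\beta(\delta+2)
  \qquad\text{and}\qquad
  \|\Words Q{\omega^{1+\beta}}\|\le
  \omega^{\omega^{\Psi_\beta(\delta+2)+1}}.
\]
\item If $\beta$ is countable, then for every infinite ordinal $\Lambda$
  there is a wpo $Q$ with $\|Q\|\le\Lambda\otimes\omega^r$ and
  $\|I_\beta(Q)\|\ge\Psi_\beta(\Lambda)$.
\end{enumerate}
\end{theorem}
\proof (1) The first inequality follows from Lemma~\ref{lemma:scheme}
and Proposition~\ref{prop:general}.  The second one then follows from
Lemma~\ref{lemma:dec}~(1) and (F3).

(2) Let $\beta=\omega^{\gamma_1}+\cdots+\omega^{\gamma_r}$.  Let
$E_i=\omega$ if $\gamma_i=0$, and $E_i=\mathbf 3$ otherwise.  By
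Lemma~\ref{lemma:red}~(3) and \eqref{eq:veblen}, we have
$\varphi_{\gamma_i}(\Lambda')\to_{\omega^{\gamma_i}}\Lambda'\times E_i$
for every infinite $\Lambda'$.  Let
$Q=\Lambda\times E_1\times\cdots\times E_r$.  Then
$\|Q\|\le\Lambda\otimes\omega^r$, by (F3).  Let
$\beta_i=\omega^{\gamma_{i+1}}+\cdots+\omega^{\gamma_r}$, for
$0\le i\le r$.  We claim that
\[
  \Psi_{\beta_i}(\Lambda)\times E_1\times\cdots\times E_i
  \refl I_{\beta_i}(Q).
\]
For $i=r$, this is $Q\refl I_0(Q)$.  The step from $i$ to $i-1$ is by
Lemma~\ref{lemma:red}~(1) and Proposition~\ref{prop:comp}.  The case
$i=0$ is the desired statement.  \qed

For finite $\beta$, item~(1) is a bound of the same exponential height
as Altman's \cite{Altman}.

\section{Conclusion and Open Problems}
\label{sec:conc}

Theorem~\ref{thm:main} determines the stature of Nash-Williams' ordering
for every length bound up to $\omega_1$ at which words are closed under
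concatenation and $\omega$-iteration.  Theorem~\ref{thm:all} bounds it
for every length.  We leave the following questions open.
\begin{enumerate}
\item Our upper bounds hold for all lengths, but
  Proposition~\ref{prop:comp} uses countability in an essential way: it
  joins a set of words into an $\omega$-sum.  What is
  $\|\Words Q\alpha\|$ when $\alpha>\omega_1$?
\item Which invariants of $Q$, besides its stature, determine
  $\|I_\beta(Q)\|$ when $\beta$ is a successor ordinal?
\item Over a better-quasi-order, words of infinite range are also
  well-quasi-ordered \cite{NW68}.  Row-finiteness is used in both
  Lemma~\ref{lemma:down} and Proposition~\ref{prop:comp}.  What should
  replace the stature of the alphabet in that setting?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Altman} H.~Altman.  Bounding finite-image sequences of length
  $\omega^k$.  arXiv preprint, 2024.

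\bibitem{BG} A.~Blass and Y.~Gurevich.  Program termination and well
  partial orderings.  \emph{ACM Trans. Comput. Logic} 9(3), 2008.

\bibitem{CP} A.~D. Chopra and F.~Pakhomov.  Well-quasi-orders on finite
  trees and transfinite sequences.  arXiv:2602.09830, 2026.

\bibitem{dJP} D.~H.~J. de Jongh and R.~Parikh.  Well-partial orderings
  and hierarchies.  \emph{Indag. Math.} 39:195--207, 1977.

\bibitem{ER52} P.~Erd\H os and R.~Rado.  Combinatorial theorems on
  classifications of subsets of a given set.  \emph{Proc. London Math.
  Soc. (3)} 2:417--439, 1952.

\bibitem{ER59} P.~Erd\H os and R.~Rado.  A theorem on partial
  well-ordering of sets of vectors.  \emph{J. London Math. Soc.}
  34:222--224, 1959.

\bibitem{GHL} J.~Goubault-Larrecq, S.~Halfon and A.~Lopez.  Infinitary
  Noetherian constructions II.  Transfinite words and the regular
  subword topology.  arXiv:2202.05047, 2022.

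\bibitem{GL} J.~Goubault-Larrecq and B.~Laboureix.  Statures and
  sobrification ranks of Noetherian spaces.  arXiv:2112.06828, 2021.

\bibitem{MM} A.~Marcone and A.~Montalb\'an.  The Veblen functions for
  computability theorists.  \emph{J. Symbolic Logic} 76:575--602, 2011.

\bibitem{MMV} A.~Marcone, A.~Montalb\'an and A.~Volpi.  The barrier
  Ramsey theorem.  arXiv preprint, 2025.

\bibitem{NW65} C.~St.~J.~A. Nash-Williams.  On well-quasi-ordering
  transfinite sequences.  \emph{Proc. Cambridge Philos. Soc.}
  61:33--39, 1965.

\bibitem{NW68} C.~St.~J.~A. Nash-Williams.  On better-quasi-ordering
  transfinite sequences.  \emph{Proc. Cambridge Philos. Soc.}
  64:273--290, 1968.

\bibitem{PS} F.~Pakhomov and G.~Sold\`a.  On Nash-Williams' theorem
  regarding sequences with finite range.  arXiv preprint, 2024.

\bibitem{Rado} R.~Rado.  Partial well-ordering of sets of vectors.
  \emph{Mathematika} 1:89--95, 1954.

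\bibitem{Schmidt} D.~Schmidt.  \emph{Well-Partial Orderings and Their
  Maximal Order Types}.  Habilitationsschrift, Heidelberg, 1979.
  Reprinted in \emph{Well-Quasi Orders in Computation, Logic, Language
  and Reasoning}, Trends in Logic 53, Springer, 2020.

\end{thebibliography}

\end{document}
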